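# A Classification of Finite-Memory Determinacy in Concurrent Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which bounded Borel payoffs can be played with little memory in finite concurrent stochastic games. Strategies may randomize. First, for every memory skeleton, we characterize the payoffs for which *one* player has ε-optimal strategies based on that skeleton. They are those that have the same values as a discounted sum completed by a tail payoff given by finite monotone graphs. Second, *both* players can do with bounded memory exactly when the payoff is that of a recursive game run on a finite automaton. This comes with a one-to-two-player lift and a formula for the least memory, which no randomization can lower. Third, we characterize the payoffs that admit *optimal* finite-memory strategies. For them, memory can always be made independent of the arena. The memoryless cases give converses to the theorems of Shapley and Everett.

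## 1. Introduction

A stochastic game models a controller, called $\mathcal P_1$, that faces both an adversary $\mathcal P_2$ and chance. The play produces a sequence of colors, and a payoff function evaluates this sequence. In Shapley's model [Sha53] the game is *concurrent*: the players choose their actions simultaneously. Turn-based games and Markov decision processes (MDPs) are special cases.

**Strategy complexity.** The memory needed in concurrent games has been studied one payoff at a time. Memoryless strategies are optimal for discounted sums [Sha53]. They are ε-optimal in recursive games [Eve57], and for the maximizer of a liminf or co-Büchi payoff [Sec98, BBL22]. Finite memory is not enough for mean payoff [BF68] or for Büchi objectives [dAH00]. We ask for the complete list of payoffs on the positive side.

**General results.** Characterizations are known mostly for deterministic turn-based games. They cover memoryless strategies for both players [GZ05, CN06], memoryless strategies for one player through monotone graphs [Ohl23, OS24], and *arena-independent finite memory* (AIFM) [BLORV22, BRV23].

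For turn-based stochastic games, Gimbert and Kelmendi give a sufficient condition [GK23], and Kozachinskiy shows that continuous payoffs with memoryless optimal strategies are discounted sums [Koz23]. Bouyer, Oualhadj, Randour and Vandenhove [BORV23] prove that if pure AIFM strategies suffice for both players in MDPs, then they suffice in turn-based stochastic games. They leave four directions open:

- a characterization for a single player;
- randomized strategies, for which their lift fails (see also [DM26]);
- the link between deterministic and stochastic games;
- the inference of a minimal memory structure.

An earlier transfer of determinacy results to concurrent games restricts the local interactions between the players [BBL21].

**Contributions.** We address these four directions for unrestricted concurrent arenas and bounded Borel payoffs over finitely many colors.

- Theorem 5.2 characterizes the payoffs for which a given skeleton suffices for one player to play ε-optimally. It also characterizes the sufficiency of arena-*dependent* finite memory, for a class that contains all prefix-independent and all ω-regular payoffs.
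- Corollary 5.8 links the result to deterministic games. Every prefix-independent objective that is half-positional in finite deterministic games has a canonical strengthening that needs no memory in concurrent games. Up to equality of values, all prefix-independent objectives that need no memory arise in this way.
- Theorem 6.2 lists the payoffs for which bounded memory suffices for both players. It includes a lift from MDPs that allows randomization, and identifies the minimal skeleton.
- Theorem 7.1 lists the payoffs with optimal finite-memory strategies, for one player and for both.

In particular, discounted sums are the *only* payoffs for which both players always have memoryless optimal strategies. The payoffs of recursive games are the only ones for which both always have memoryless ε-optimal strategies.

The main new tool is Proposition 4.2: if finite memory suffices, then the payoff is almost surely lower semicontinuous on every finite Markov chain. Its proof uses concurrency, and so our classification does not settle the questions of [BORV23] for the smaller class of turn-based arenas.

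**Outline.** Section 2 fixes the model. Sections 3 and 4 show how finite memory constrains the role of prefixes and of tails. Sections 5 to 7 contain the three characterizations, and Section 8 gives examples.

## 2. Preliminaries

Let $C$ be a finite set of colors. A *payoff* is a bounded Borel function $f\colon C^\omega\to\mathbb R$. An *objective* is a Borel set, identified with its indicator function. Constant payoffs are trivial, so we assume that the payoff $f$ under study is rescaled to have $\inf f=0$ and $\sup f=1$.

**Arenas.** An *arena* has a finite set of states $S$, an initial distribution, finite non-empty action sets $A(s)$ and $B(s)$, and transition distributions $\delta(s,a,b)$ on $C\times S$. In state $s$, the players simultaneously choose $a\in A(s)$ and $b\in B(s)$. A color and the next state are then drawn from $\delta(s,a,b)$.

An *MDP of $\mathcal P_i$* is an arena in which the other player has one action everywhere. In a *chain*, neither player has a choice. The *edges* of a chain are the triples $(s,c,s')$ of positive probability.

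An *end component* of an MDP is a set of states, each with a non-empty set of actions, that is closed and strongly connected under these actions. Under any strategy, the states and actions used infinitely often almost surely form an end component [dA97].

**Values.** A strategy maps each history of states, actions and colors to a distribution on actions. Player $\mathcal P_1$ maximizes the expectation of $f$, and $\mathcal P_2$ minimizes it. The *guarantee* of a strategy $\sigma$ of $\mathcal P_1$ is $\inf_\tau\mathbb E^{\sigma,\tau}[f]$. We use three known results on finite arenas.

- **(K1)** For every bounded Borel function of the play, $\sup_\sigma\inf_\tau=\inf_\tau\sup_\sigma$. This number is the *value* [Mar98, MS98].
- **(K2)** For every such function and every $\varepsilon>0$, each player has a strategy that is ε-optimal after every history [Mas15, Proposition 11].
- **(K3)** If the payoff is $\liminf_n t(s_n)$ for some $t\colon S\to\mathbb R$, then $\mathcal P_1$ has memoryless ε-optimal strategies for every $\varepsilon>0$ [Sec98].

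Two payoffs are *equivalent* if they have the same value in every arena. For $u\in C^*$, we write $V_u(\mathcal A)$ for the value of the arena $\mathcal A$ under the payoff $w\mapsto f(uw)$.

**Memory.** A *machine* is a strategy with finitely many memory states. It draws its action according to the current state and memory state, and updates its memory after seeing the whole transition. Its initialization and updates may be random and hidden from the opponent. A *finite-memory strategy* is a machine whose initialization and updates are deterministic.

A *skeleton* $M$ is a finite deterministic automaton on $C$. A finite-memory strategy is *based on $M$* if its memory is $M$ reading the colors.

A class of strategies *suffices* for a player if it contains an ε-optimal strategy of that player for every arena and every $\varepsilon>0$.

Fixing a finite-memory strategy $\sigma$ of $\mathcal P_1$ in $\mathcal A$ gives a finite MDP $\mathcal A_\sigma$ of $\mathcal P_2$, whose value is the guarantee of $\sigma$. Hence

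$$\text{equivalent payoffs have the same ε-optimal finite-memory strategies.}\tag{2.1}$$

**Operations on arenas.** In the one-state arena $\top$, player $\mathcal P_1$ chooses every color. In $\bot$, player $\mathcal P_2$ does. The arena $u\mathcal A$ emits the word $u$ and then starts $\mathcal A$. A convex combination of arenas is their disjoint union with the combined initial distribution. Each $V_u$ is affine for this operation.

Given a matrix of arenas $(\mathcal A_{ij})$, the arena $\mathrm{Mat}(\mathcal A_{ij})$ lets $\mathcal P_1$ choose a row $i$ and $\mathcal P_2$ a column $j$, and then plays $\mathcal A_{ij}$. To avoid an extra color, each player announces at the same time an action for every initial state of every $\mathcal A_{ij}$, and the first step of $\mathcal A_{ij}$ is executed at once.

The value of a state is the value of the one-step game played for the values of its successors. Each player can draw the announced actions optimally for these one-step games. So $V_u(\mathrm{Mat}(\mathcal A_{ij}))$ is the value of the matrix game $(V_u(\mathcal A_{ij}))$. Moreover, a strategy that chooses the row with distribution $x$ guarantees at most

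$$\min_j\sum_i x_iV_u(\mathcal A_{ij}).\tag{2.2}$$

## 3. Residuals and discount automata

We first show that under bounded memory, prefixes act on values by affine maps computed by a finite automaton. For continuous payoffs and memoryless strategies, this phenomenon was found in [Koz23].

Let $\mathrm{lo}(u)=\inf_wf(uw)=V_u(\bot)$ and $\mathrm{hi}(u)=\sup_wf(uw)=V_u(\top)$. A word $u$ is *live* if $\mathrm{lo}(u)<\mathrm{hi}(u)$. Prefixes of live words are live. For live $u$, we normalize values by
$$\widehat V_u=\frac{V_u-\mathrm{lo}(u)}{\mathrm{hi}(u)-\mathrm{lo}(u)}.$$
The *index* of $f$ is the number of distinct functions $\widehat V_u$. A skeleton *fits* $f$ if $\widehat V_u=\widehat V_v$ for all live words $u,v$ that reach the same state. Prefix-independent payoffs have index 1, and ω-regular objectives have finite index.

**Lemma 3.1.** *If machines with $k$ states suffice for $\mathcal P_1$, then $f$ has index at most $k$. If strategies based on $M$ suffice for $\mathcal P_1$, then $M$ fits $f$.*

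*Proof.* Let $\widehat V_{u_1},\dots,\widehat V_{u_n}$ be distinct. Each has infimum 0 and supremum 1. So none is constant, and none is an increasing affine function of another. Finitely many arenas witness these facts. On the simplex of their convex combinations, the $n$ functions have non-zero gradients with distinct directions. On a small Euclidean ball inside this simplex, they therefore have unique and distinct maximizers $\mathcal B_1,\dots,\mathcal B_n$.

Consider the arena that draws $i$ uniformly, emits $u_i$, and enters a single copy of the one-column arena $\mathrm{Mat}(\mathcal B_j)$. Let $x^i$ be the distribution of the row chosen after $u_i$ by an ε-optimal strategy. By (2.2), the matrix with rows $x^1,\dots,x^n$ tends to the identity as $\varepsilon\to0$. It thus has rank $n$ for small $\varepsilon$.

For a machine with $k$ states, all $x^i$ are combinations of $k$ fixed distributions, so $n\le k$. For a strategy based on $M$, the row $x^i$ depends only on the state reached by $u_i$, so these states are distinct. ∎

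**Definition 3.2.** A *discount automaton* is a skeleton in which each transition $(m,c)$ carries numbers $r(m,c)\ge0$ and $\lambda(m,c)\ge0$ with $r+\lambda\le1$. If the run on a finite or infinite word $w$ sees $(r_1,\lambda_1),(r_2,\lambda_2),\dots$, we put
$$R(w)=\sum_n\lambda_1\cdots\lambda_{n-1}r_n,\qquad\Lambda(w)=\prod_n\lambda_n.$$
A transition is *neutral* if $\lambda=1$, which forces $r=0$.

If $w$ is infinite and $\Lambda(w)>0$, then its run eventually uses only neutral transitions.

**Lemma 3.3.** *If $f$ has index $k$, then some skeleton with $k$ states fits $f$. Every skeleton that fits $f$ carries a discount automaton such that*
$$\mathrm{lo}(u)=R(u)\quad\text{and}\quad\mathrm{hi}(u)=R(u)+\Lambda(u)\qquad\text{for all }u\in C^*.\tag{3.1}$$

*Proof.* For live $u$, let $r(u,c)=\widehat V_u(c\bot)$ and $\lambda(u,c)=\widehat V_u(c\top)-\widehat V_u(c\bot)$. The word $uc$ is live if and only if $\lambda(u,c)>0$. In that case
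$$\widehat V_{uc}(\mathcal A)=\bigl(\widehat V_u(c\mathcal A)-r(u,c)\bigr)/\lambda(u,c).$$
So the functions $\widehat V_u$ are the states of a skeleton that fits $f$, with transitions of zero $\lambda$ directed arbitrarily.

Given a skeleton that fits $f$, use $r(u,c)$ and $\lambda(u,c)$ at each state reached by a live word $u$. Use $r=\lambda=0$ at the other states. Equation (3.1) follows by induction on $u$. ∎

By (3.1), $f(w)=R(w)$ whenever $\Lambda(w)=0$. It remains to understand runs that are eventually neutral.

**Definition 3.4.** A *neutral graph* over a discount automaton is a finite strongly connected graph with at least one edge. Its edges are triples $(x,c,y)$ with $c\in C$. Its vertices are labeled by states of the automaton, so that each edge projects to a neutral transition.

Suppose the automaton comes from Lemma 3.3. Let $x$ be a vertex of a neutral graph $H$, and let $u$ be a live word that reaches the label of $x$. Let $H_x$ be the MDP that starts at $x$ and lets $\mathcal P_2$ choose the edges. The *level* of $H$ is
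$$\ell(H)=\widehat V_u(H_x),$$
the normalized infimum of the payoff over the paths from $x$. It does not depend on $u$. It cannot decrease when $x$ moves along an edge, because neutral transitions preserve $\mathrm{lo}$ and $\mathrm{hi}$. By strong connectivity, it does not depend on $x$.

## 4. Almost-sure semicontinuity

**Definition 4.1.** For an infinite path of a chain, let $m_n$ be the infimum of $f$ over the infinite paths of the chain that have the same first $n$ edges. The sequence $m_n$ increases to a limit $m_\infty\le f$. We call $f$ *almost surely lower semicontinuous* if $f=m_\infty$ almost surely in every chain. We call it *almost surely continuous* if the same also holds for $1-f$.

**Proposition 4.2.** *If machines suffice for $\mathcal P_1$, then $f$ is almost surely lower semicontinuous.*

We build a game in which $\mathcal P_2$ may tamper with a chain and $\mathcal P_1$ may challenge her. The challenge is modeled on the absorbing action of the Big Match [BF68]. If $\mathcal P_1$ knows her strategy, he can either cancel the tampering exactly or challenge with a fair chance of success. By determinacy, this bounds the value from below. A machine, in contrast, can be made to waste its challenge.

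*Proof.* Fix a chain with edge probabilities $p_e$ and law $\mu$. Fix $n\ge1$, and $0<\eta\le1/2$ such that $\eta\le p_e$ for all edges $e$.

*The arena.* It simulates the chain for $n$ steps and then enters the *open* mode. There, $\mathcal P_1$ either *challenges* or *proposes* an edge leaving the current state. At the same time, $\mathcal P_2$ *passes*, *yields*, or *forces* such an edge. The outcome is as follows, where a random edge is drawn from $p$.

| | pass | yield | force $e'$ |
|---|---|---|---|
| propose $e$ | random edge | edge $e$ | edge $e'$ |
| challenge | random edge | random edge, then mode *lost* | random edge, then mode *free* |

In mode *free*, the chain runs forever. In mode *lost*, $\mathcal P_2$ chooses all further edges.

*Lower bound on the value.* Fix a strategy of $\mathcal P_2$. After an open history, let $y$ be her probability of yielding and $z_e$ her probability of forcing $e$. Put $z=\sum_ez_e$. Player $\mathcal P_1$ responds as follows.

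- If $z>\eta(y+z)$, he challenges.
- Otherwise, if $y>0$, he proposes $e$ with probability $((y+z)p_e-z_e)/y$. These numbers are non-negative and sum to 1.
- In the remaining case $y=z=0$, and he proposes any edge.

In every case, the next edge has distribution exactly $p$. If the mode changes, it becomes *free* with probability at least $\eta$, independently of the edge drawn.

Modify the process so that edges are also drawn from $p$ in mode *lost*. The path then has law $\mu$. Conditionally on the path, the event $L$ of entering mode *lost* has probability at most $1-\eta$. The true process agrees with the modified one outside $L$, and has payoff at least $m_n$ on $L$. By (K1), the value is therefore at least
$$\mathbb E_\mu[m_n]+\eta\,\mathbb E_\mu[f-m_n].\tag{4.1}$$

*Upper bound for machines.* Fix a machine and $\varepsilon>0$. A *configuration* is an open state together with a memory state. Call it *quiet* if, whatever $\mathcal P_2$ does, the machine has probability zero of ever challenging from it.

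In each open state, let $\beta$ be a mixed action of $\mathcal P_2$ with full support and $z/(y+z)=\varepsilon$. Under $\beta$, from every configuration that is not quiet, the mode changes with positive probability. There are finitely many configurations. So there is $T$ such that, from any of them, after $T$ steps of $\beta$ the mode has changed or the configuration is quiet, with probability at least $1-\varepsilon$.

For $N\ge n$, let $\mathcal P_2$ pass until time $N$, play $\beta$ for $T$ steps, and then force a path whose payoff is within $\varepsilon$ of the current infimum. If mode *lost* is entered, she follows such a path from that moment. The probability of entering mode *free* during the $T$ steps is at most $\varepsilon$.

Let $m^*_N$ be the maximum of $m_{N+T}$ over all extensions of the first $N$ edges. Outside an event of probability at most $2\varepsilon$, the payoff is at most $m_N^*+\varepsilon$. The first $N$ edges are distributed as under $\mu$, where each extension by $T$ edges has conditional probability at least $\eta^T$. Hence
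$$\mathbb E_\mu[m^*_N-m_N]\le\eta^{-T}\,\mathbb E_\mu[m_{N+T}-m_N]\xrightarrow[N\to\infty]{}0.$$
So the machine guarantees at most $\mathbb E_\mu[m_\infty]+3\varepsilon$, for every $\varepsilon>0$.

Since machines suffice, (4.1) is at most $\mathbb E_\mu[m_\infty]$. Letting $n\to\infty$ gives $\mathbb E_\mu[f-m_\infty]\le0$. ∎

**Corollary 4.3.** *Assume that machines suffice for $\mathcal P_1$ and that $M$ fits $f$. Run a chain whose edges form a neutral graph $H$, after a word $u$ that reaches the label of its starting vertex. Then the payoff is almost surely $R(u)+\Lambda(u)\ell(H)$.*

*Proof.* This number equals $m_n$ for all $n\ge|u|$. ∎

## 5. AIFM characterization

**Definition 5.1.** A *presentation over $M$* consists of a discount automaton on $M$ and a set $\mathcal U$ of pairs $(U,t)$, where $U$ is a neutral graph and $t\in[0,1]$. It defines the payoff
$$g(w)=R(w)+\Lambda(w)\cdot\mathrm{tail}(w),$$
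where $\mathrm{tail}(w)$ is the supremum of the $t$ such that $(U,t)\in\mathcal U$ and some suffix of the run on $w$ is the projection of an infinite path of $U$. We set $\sup\emptyset=0$.

The presentation is *monotone* if each of its graphs is monotone. This means that the vertices with any given label carry a total preorder, and that $x\ge x'\xrightarrow{c}y'\ge y$ implies $x\xrightarrow{c}y$.

There are countably many finite graphs, so we may take $\mathcal U$ countable. In particular, $g$ is Borel.

**Theorem 5.2.** *Let $f$ be a payoff.*

1. *Strategies based on a skeleton $M$ suffice for $\mathcal P_1$ if and only if $f$ is equivalent to a payoff with a monotone presentation over $M$.*
2. *If $f$ has finite index, then finite-memory strategies suffice for $\mathcal P_1$ if and only if $f$ is equivalent to a payoff with a presentation.*

### 5.1. Proof scheme

For necessity, Corollary 4.3 shows that against a finite-memory strategy, only the levels of neutral graphs matter. If a fixed skeleton suffices, these graphs can be made monotone.

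For sufficiency, we reduce to finitely many graphs and obtain a finite-memory strategy from (K3). Monotonicity then lets us discard all memory except $M$.

Completing a graph to a monotone one, and choosing a least copy of each state, are ideas from the deterministic setting [Ohl23].

### 5.2. Necessity

Under the hypothesis of either item, Lemmas 3.1 and 3.3 give a skeleton $M$ that fits $f$, with its discount automaton.

**Lemma 5.3.** *If strategies based on $M$ suffice for $\mathcal P_1$, then every neutral graph $H$ is contained in a monotone neutral graph $U_H$ of the same level.*

*Proof.* Let $t=\ell(H)$. Add edges to $H$ until we reach a maximal neutral graph $U$ of level $t$. Let $\mathrm{In}(x)$ be the set of pairs $(x',c)$ such that $x'\xrightarrow{c}x$ in $U$. For vertices with the same label, put $x\ge y$ if $\mathrm{In}(x)\subseteq\mathrm{In}(y)$.

*This preorder is total.* Let $x\neq y$ have the same label. Add a vertex $z$ with that label, and give every edge entering $x$ or $y$ a duplicate that enters $z$. Player $\mathcal P_2$ chooses the edges at the old vertices. At $z$, player $\mathcal P_1$ names $x$ or $y$, while $\mathcal P_2$ chooses an outgoing edge, possibly a duplicate, for each of the two. The edge chosen for the named vertex is taken. We precede this arena by a live word that reaches the label of its starting vertex.

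If $\mathcal P_1$ always names the original target of the last edge, the colors follow a path of $U$. So the normalized value is at least $t$.

Take a strategy based on $M$ with normalized guarantee at least $t-\varepsilon$. It uses the same distribution at every visit to $z$. Say that it names $y$ with positive probability. If $\mathcal P_2$ plays uniformly, we obtain a chain whose edges form a neutral graph $H'$. By Corollary 4.3, $\ell(H')\ge t-\varepsilon$.

Let $U_{x\to y}$ be $U$ with $\mathrm{In}(x)$ added to $\mathrm{In}(y)$. Its paths can be followed in $H'$, by going to $z$ whenever a new edge is used. Hence $\ell(U_{x\to y})\ge t-\varepsilon$. As $\varepsilon$ is arbitrary, one of $U_{x\to y}$ and $U_{y\to x}$ has level $t$. By maximality it equals $U$, so $x\ge y$ or $y\ge x$.

*The graph is monotone.* By definition, $x'\xrightarrow{c}y'\ge y$ implies $x'\xrightarrow{c}y$. Now let $x\ge x'$, and give $x$ a copy of every edge leaving $x'$. In a path of the enlarged graph, replace by $x'$ each occurrence of $x$ that is left through a new edge. Since $\mathrm{In}(x)\subseteq\mathrm{In}(x')$, this gives a path of $U$ with the same colors. The level is thus unchanged, and by maximality the copies were already in $U$. ∎

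Let $\mathcal U$ consist of the pairs $(U_H,\ell(H))$ for item 1, and of the pairs $(H,\ell(H))$ for item 2, where $H$ ranges over all neutral graphs. Let $g$ be the resulting payoff. By (3.1) and the definition of levels, $g\le f$.

We claim that every finite-memory strategy $\sigma$ guarantees as much for $g$ as for $f$. As these strategies suffice for $f$, the claim implies that $f$ and $g$ are equivalent.

Consider the product of the MDP $\mathcal A_\sigma$ with $M$. Call an end component *neutral* if all its transitions are neutral. The maximal neutral end components are disjoint, and the edges of each form a neutral graph. Let $\kappa(s)$ be the level of the one that contains the state $s$, and let $\kappa(s)=1$ if there is none.

Fix a strategy $\tau$ of $\mathcal P_2$. Let $\tau_n$ follow $\tau$ for $n$ steps, producing a word $u_n$ and a state $s_n$. If $s_n$ lies in a maximal neutral end component, $\tau_n$ then plays uniformly in it forever. By Corollary 4.3 and (3.1),
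$$\mathbb E^{\tau_n}[f]\le\mathbb E^\tau\bigl[R(u_n)+\Lambda(u_n)\kappa(s_n)\bigr].$$
Let $w$ be the word produced under $\tau$. If $\Lambda(w)=0$, the integrand tends to $R(w)=g(w)$. Otherwise, the play almost surely ends by following the edges of one maximal neutral end component $H$. The integrand then tends to $R(w)+\Lambda(w)\ell(H)\le g(w)$.

Therefore $\limsup_n\mathbb E^{\tau_n}[f]\le\mathbb E^\tau[g]$. This proves the claim, and necessity in both items. ∎

### 5.3. Sufficiency

By (2.1), it is enough to treat a presented payoff $g$. Fix an arena with states $S$.

The *stopped game* has states $X=(S\times M)\cup\{\mathbf 0,\mathbf 1\}$. After each step, it moves to the sink $\mathbf 1$ with probability $r$, to the sink $\mathbf 0$ with probability $1-r-\lambda$, and continues otherwise. Here $(r,\lambda)$ labels the transition just taken in $M$. Its payoff $g^\circ$ is the name of the sink if a sink is reached, and $\mathrm{tail}$ otherwise.

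Strategies of the two games correspond, and $\mathbb E[g^\circ]=\mathbb E[g]$. Moreover, $g^\circ$ is a prefix-independent function of the play.

Enumerate $\mathcal U$. Let $g^\circ_k$ be defined from its first $k$ pairs, and let $v_k\colon X\to[0,1]$ be the value of $g^\circ_k$. These functions increase to a limit $v_\infty$.

**Lemma 5.4.** *The value of $g^\circ$ is $v_\infty$.*

*Proof.* It is at least $v_\infty$, because $g^\circ\ge g^\circ_k$. For the converse, fix positive numbers $\varepsilon_k$ with sum $\varepsilon$. Since $X$ is finite, we can pass to a subsequence and assume $v_\infty-v_k\le\varepsilon_k$. Let $\tau_k$ be the strategy of $\mathcal P_2$ given by (K2) for $g_k^\circ$ and $\varepsilon_k$.

Player $\mathcal P_2$ plays in phases, and starts $\tau_k$ afresh in phase $k$. A graph is *violated* in a phase once the part of the run produced in that phase is not the projection of a path of the graph. Phase $k$ lasts at least one step. It ends at the first state $x$ that is a sink, or at which every pair $(U,t)$ of $g_k^\circ$ with $t>v_k(x)+2\varepsilon_k$ has had its graph violated.

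Fix a strategy of $\mathcal P_1$. Each phase ends almost surely. Indeed, under $\tau_k$ the conditional expectation of $g^\circ_k$ at time $n$ is at most $v_k(x_n)+\varepsilon_k$. Lévy's zero-one law gives $g_k^\circ\le\liminf_nv_k(x_n)+\varepsilon_k$ almost surely. If the phase never ends, one of the finitely many pairs is never violated and has $t>v_k(x_n)+2\varepsilon_k$ infinitely often. By König's lemma $g^\circ_k\ge t$, which contradicts the previous bound.

Let $y_k$ be the state at the end of phase $k$, and $y_0$ the initial state. At the end of a phase, $\mathcal P_1$ could switch to a nearly optimal strategy for $g^\circ_k$. As $\tau_k$ is $\varepsilon_k$-optimal, the expectation of $v_k(y_k)$, given the earlier phases, is at most $v_k(y_{k-1})+\varepsilon_k$. Hence $v_\infty(y_k)-2\sum_{j\le k}\varepsilon_j$ is a bounded supermartingale. So $v_\infty(y_k)$ converges almost surely to some $Y$ with $\mathbb E[Y]\le v_\infty(y_0)+2\varepsilon$.

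If a sink is reached, then $g^\circ=Y$. Otherwise, the graph of every pair with $t>Y$ is violated in all late phases, so $g^\circ\le Y$. ∎

Since $g^\circ\ge g^\circ_k$, Lemma 5.4 lets us assume that $\mathcal U$ is finite.

For each threshold $t$ occurring in $\mathcal U$, the condition $\mathrm{tail}\ge t$ is recognized by a nondeterministic co-Büchi automaton, and hence by a deterministic one [MH84]. Let $Q$ be the product of these automata. Assign to a state of $Q$ the largest threshold $t$ such that no component with threshold at most $t$ is in a rejecting state, or 0 if there is none. Then $\mathrm{tail}$ is the liminf of the numbers assigned along the run.

By (K3), $\mathcal P_1$ has an ε-optimal strategy $\sigma$ that is memoryless on $X\times Q$. This proves sufficiency in item 2. For item 1, we remove $Q$ with the help of two elementary lemmas.

**Lemma 5.5.** *Mark any set of actions of a finite MDP as admissible. The states can be partitioned into blocks $B_1,\dots,B_n$ with the following property. Call an action at a state of $B_i$* inner *if it is admissible and has no successor in an earlier block. Then each block is either a single state without inner actions, or an end component when equipped with all its inner actions.*

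*Proof.* Consider the admissible actions all of whose successors are still unlisted. If some unlisted state has no such action, it is the next block. Otherwise, take a bottom strongly connected component of the graph formed by these actions on the unlisted states. ∎

**Lemma 5.6.** *Let $U$ be monotone and let $H$ be a labeled graph without dead ends. If every finite path of $H$ has the same projection as a path of $U$, then there is a map $\varphi\colon H\to U$ that preserves labels and colored edges.*

*Proof.* The vertices of $U$ from which a given projection can be read form an upward-closed set. So there is a least vertex $\varphi(h)$ from which the projections of all finite paths from $h$ can be read. If $h\xrightarrow{c}h'$, then a greatest $c$-successor of $\varphi(h)$ reads all finite paths from $h'$. It is therefore at least $\varphi(h')$, and $\varphi(h)\xrightarrow{c}\varphi(h')$ by monotonicity. ∎

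**Lemma 5.7.** *If $\mathcal U$ is finite and monotone, then some strategy that is memoryless on $X$ guarantees at least as much as $\sigma$.*

*Proof.* Let $v(x,q)$ be the guarantee of $\sigma$ from $(x,q)$. In the MDP obtained by fixing $\sigma$, no action decreases $v$ in expectation. Call an action admissible if all its successors have the same $v$ as its source, and apply Lemma 5.5.

Let $B$ be an end-component block outside the sinks, on which $v$ equals $\theta>0$. Uniform play in $B$ has expected payoff at least $\theta$. So, with positive probability, a suffix of the run is read in some $U$ with $(U,t)\in\mathcal U$ and $t\ge\theta$. Every finite path of $B$ almost surely occurs in every suffix. Lemma 5.6 thus gives a map $\varphi\colon B\to U$.

For each $x$, choose $q(x)$ to maximize $v(x,q)$. Break ties by the earliest block, and then by the least $\varphi(x,q)$ where it is defined. Put $\sigma^*(x)=\sigma(x,q(x))$ and $v^*(x)=v(x,q(x))$. Consider an action of $\mathcal P_2$ at $(x,q(x))$ with random successor $(x',q')$. Then
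$$v^*(x)\le\mathbb E[v(x',q')]\le\mathbb E[v^*(x')].\tag{5.1}$$
So $v^*$ is a submartingale under $\sigma^*$. It remains to show that $g^\circ\ge\lim_nv^*(x_n)$ almost surely.

Let $K$ be an end component of the MDP obtained by fixing $\sigma^*$. By (5.1), applied where $v^*$ is maximal on $K$, the function $v^*$ is a constant $\theta$ on $K$. We show that plays ending in $K$ have payoff at least $\theta$. This is clear if $\theta=0$ or if $K$ is a sink, so assume neither.

For the actions of $K$, (5.1) is an equality. Hence every successor has $v(x',q')=v^*(x')=\theta$. These actions are thus admissible, and the block of $(x',q')$ is no earlier than that of $(x',q(x'))$.

Choose $x\in K$ such that the block $B$ of $(x,q(x))$ is earliest. The actions of $K$ at $x$ are then inner. So $B$ is an end-component block and contains their successors $(x',q')$. It follows that $(x',q(x'))\in B$ and $\varphi(x',q(x'))\le\varphi(x',q')$. By strong connectivity, this extends to all of $K$.

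By monotonicity, $x\mapsto\varphi(x,q(x))$ maps the paths of $K$ to paths of $U$. They have payoff at least $t\ge\theta$. ∎

A strategy that is memoryless on $X$ is a strategy based on $M$ in the original arena. This completes the proof of Theorem 5.2. ∎

### 5.4. From deterministic to concurrent games

In a finite *deterministic game*, each vertex has a list of non-empty sets of outgoing colored edges. Player $\mathcal P_1$ chooses a set, and then $\mathcal P_2$ chooses an edge in it. An objective $W$ is *half-positional* if, in all such games, $\mathcal P_1$ has a pure memoryless winning strategy whenever he has a winning strategy.

In the spirit of [OS24], let $W_{\mathrm{fin}}$ be the set of words that have a suffix labeling a path of some finite strongly connected graph all of whose infinite paths are in $W$.

**Corollary 5.8.** *Let $W$ be a prefix-independent objective. If $W$ is half-positional, then memoryless strategies suffice for $\mathcal P_1$ for $W_{\mathrm{fin}}$. They suffice for $W$ itself if and only if $W$ is half-positional and equivalent to $W_{\mathrm{fin}}$.*

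*Proof.* The one-state skeleton fits $W$, and all its transitions are neutral. A graph has level 1 if all its paths are in $W$, and level 0 otherwise. So $W_{\mathrm{fin}}$ is the payoff $g$ of Section 5.2.

Suppose that $W$ is half-positional. For $t=1$, the arena in the proof of Lemma 5.3 is a deterministic game won by $\mathcal P_1$. A pure memoryless winning strategy shows directly that $U_{x\to y}$ or $U_{y\to x}$ has level 1. The rest of that proof applies, so $W_{\mathrm{fin}}$ has a monotone presentation. Theorem 5.2 gives the first claim and the "if" part of the second.

Conversely, suppose that memoryless strategies suffice for $W$. By Section 5.2, $W$ is equivalent to $W_{\mathrm{fin}}$. Restrict a deterministic game to the $n$ vertices won by $\mathcal P_1$ and to the sets of edges that stay among them. View it as an arena with a uniform initial distribution, in which $\mathcal P_2$ chooses one edge from each set. Its value is 1.

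Fix a memoryless strategy $\sigma$ with guarantee above $1-1/n$. Every end component of the resulting MDP has level 1. Apply Lemma 5.5 with all actions admissible.

- At a state without inner actions, some set in the support of $\sigma$ leads only to earlier blocks. Choose that set.
- In an end-component block, choose any set in the support of $\sigma$. Each of its edges leads to an earlier block or belongs to the end component.

Every play of this pure memoryless strategy ends in an end component, and hence is in $W$. ∎

## 6. One-to-two-player lift

When both players can do with little memory, the payoff is determined on every word, and not only up to equivalence.

**Definition 6.1.** An *Everett automaton* is a discount automaton with a map $t$ from its states to $[0,1]$ that is constant on each strongly connected component of the graph of neutral transitions. Its payoff is $R(w)+\Lambda(w)\,t_\infty(w)$, where $t_\infty(w)$ is the limit of $t$ along the run. This limit exists whenever $\Lambda(w)>0$.

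With one state, each color stops the game with a fixed probability and payoff, and plays that never stop receive a constant. These are the recursive games of [Eve57].

**Theorem 6.2.** *For a payoff $f$ and $k\ge1$, the following are equivalent.*

1. *Machines with $k$ states suffice for $\mathcal P_1$, and machines suffice for $\mathcal P_2$.*
2. *The same holds for each player in that player's MDPs, and $f$ is almost surely continuous.*
3. *$f$ is the payoff of an Everett automaton with at most $k$ states.*
4. *Strategies based on one skeleton with at most $k$ states suffice for both players.*

*If they hold for some $k$, then the least such $k$ is the index of $f$.*

*Proof.* Clearly (4) implies (1). Proposition 4.2, applied to each player, shows that (1) implies (2).

*(2) implies (3).* A machine played in an MDP yields a chain. So, for any word $u$ and any finite graph with a starting vertex, the supremum of $f(u\,\cdot)$ over the paths of the graph is the supremum of $V_u$ over the chains that follow these paths. The same holds for infima. In particular, the restriction of $\widehat V_u$ to chains has infimum 0 and supremum 1, and it determines $r(u,c)$ and $\lambda(u,c)$.

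The proofs of Lemmas 3.1 and 3.3 therefore apply to these restrictions; the arena of Lemma 3.1 is now an MDP. We get a discount automaton with at most $k$ states that satisfies (3.1). The state reached by a live word $u$ determines $\widehat V_u$ on chains.

Let $H$ be a strongly connected component of its neutral transitions that contains an edge. As in the definition of levels, the normalized infimum $\ell^-$ and supremum $\ell^+$ of the payoff over the paths of $H$ depend neither on the starting state nor on the live prefix. Run the uniform chain on $H$ after such a prefix. By almost sure continuity, its normalized payoff is almost surely equal to both $\ell^-$ and $\ell^+$. Hence all paths of $H$ have the same normalized payoff, which we take as the value of $t$ on $H$. With (3.1), this gives (3).

*(3) implies (4).* The pairs $(H,t(H))$, for $H$ as above, form a presentation of $f$. It is monotone, since each label occurs at most once in each graph. Replacing $r$ by $1-r-\lambda$ and $t$ by $1-t$ gives an Everett automaton for $1-f$ on the same skeleton. Theorem 5.2 thus applies to both players.

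Finally, the automaton built above has at most as many states as the index, and Lemma 3.1 gives the matching lower bound. ∎

## 7. Optimal strategies

For optimal strategies, we need no bound on the memory and no hypothesis on the opponent.

**Theorem 7.1.** *Player $\mathcal P_1$ has an optimal finite-memory strategy in every arena if and only if $f=R+\Lambda$ for some discount automaton. Both players do if and only if $f=R$ for some discount automaton with no reachable cycle of neutral transitions. In both cases, optimal strategies can be based on that automaton.*

*Proof.* Suppose that $f=R+\Lambda$. In the stopped game, $\mathcal P_1$ has to avoid the sink $\mathbf 0$. If he plays optimally in each one-step game, the value of the current state is a submartingale. It is at most 1 and vanishes at $\mathbf 0$. So he avoids $\mathbf 0$ with probability at least the initial value.

Conversely, suppose that $\mathcal P_1$ always has an optimal finite-memory strategy.

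*Step 1: an optimal strategy computes the discounts.* For $c\in C$ and $\mathcal B\in\{\bot,\top\}$, consider the test
$$\mathrm{Mat}\begin{pmatrix}\top&\bot\\ \bot&\tfrac12\top+\tfrac12c\mathcal B\end{pmatrix}.$$
After a live word $u$, put $z=\widehat V_u(c\mathcal B)$. The only optimal probability for the first row is $(1+z)/(3+z)$, and it determines $z$.

Consider the arena that emits uniformly random colors and, at each time including time 0, moves with probability $1/2$ to a uniformly chosen test. Every pair of a word and a test has positive probability. By (2.2), an optimal strategy uses the probability above for every live word and every test.

If the strategy has finite memory, its memory state on entering a test is computed from $u$ by a skeleton. The state of this skeleton thus determines $r(u,c)$ and $\lambda(u,c)$ for live $u$. As in Lemma 3.3, we obtain a discount automaton that satisfies (3.1). So $f=R+\Lambda$ wherever $\Lambda=0$.

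*Step 2: neutral tails receive the best payoff.* Let $\Lambda(w)>0$, and write $w=uw'$ so that all transitions after $u$ are neutral. We use the hide-or-run game (see [dAHK07]).

The arena emits $u$ and then keeps track of the automaton. At each step, $\mathcal P_2$ emits a color whose transition is neutral and can be continued neutrally forever. She also *waits* or *throws*, while $\mathcal P_1$ *hides* or *runs*. If he hides and she waits, the game goes on. If he runs and she throws, it moves to $\bot$. Otherwise it moves to $\top$.

By running with probability $\varepsilon$ at each step, $\mathcal P_1$ reaches $\top$ with probability at least $1-\varepsilon$. So the value is $\mathrm{hi}(u)$. Let $\mathcal P_2$ emit $w'$ and wait. An optimal strategy of $\mathcal P_1$ never runs along this play. Otherwise she could throw at the first time he runs with positive probability, and the expected payoff would fall below $\mathrm{hi}(u)$. The outcome is therefore $w$, and optimality gives $f(w)=\mathrm{hi}(u)=R(w)+\Lambda(w)$.

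*Both players.* We have shown that $f(w)$ is the limit of $\mathrm{hi}$ along the prefixes of $w$. If $\mathcal P_2$ also has optimal finite-memory strategies, then by symmetry $f(w)$ is the limit of $\mathrm{lo}$. So $\Lambda$ vanishes on $C^\omega$, which means that no neutral cycle is reachable. Conversely, if $\Lambda$ vanishes, the first part applies to both $f$ and $1-f$. ∎

If the optimal strategies are memoryless, the skeleton in Step 1 has a single state. So both players always have memoryless optimal strategies if and only if
$$f(c_1c_2\dots)=\sum_n\lambda(c_1)\cdots\lambda(c_{n-1})\,r(c_n)$$
with all $\lambda(c)<1$. This is the converse of Shapley's theorem.

## 8. Examples

**Prefix-independent payoffs.** Suppose that machines suffice for both players for a prefix-independent payoff. Apply Proposition 4.2 to uniformly random colors. The payoff is almost surely equal to both its infimum and its supremum, so it is constant. The need for infinite memory in mean-payoff and Büchi games is thus shared by every non-constant prefix-independent payoff.

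**Objectives.** An Everett automaton satisfying (3.1) for an objective has $r,\lambda\in\{0,1\}$. By Theorem 6.2, bounded memory suffices for both players for a Borel objective if and only if the objective is recognized by a deterministic weak automaton.

An example is the weak parity objective studied in [BORV23], which asks that the largest color seen be even. On the colors $\{0,\dots,d\}$ with $d\ge1$, its index is $d$: there is one class for each current maximum below $d$. So $d$ memory states suffice in concurrent games, and no kind of randomization allows fewer.

**One player and ω-regular objectives.** If machines suffice for $\mathcal P_1$ for an ω-regular objective, then no reachable accepting loop of a deterministic parity automaton for it contains a rejecting loop. Otherwise the uniform chain on the accepting loop would contradict Proposition 4.2. By Landweber's criterion [Lan69], the objective is recognized by a deterministic co-Büchi automaton. By (K3), this condition is also sufficient.

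**Positive results beyond ω-regularity.** The finitary parity objective asks that, eventually, every odd priority be answered by a more important even one within bounded time. It is half-positional [CHH09]. It equals its own $W_{\mathrm{fin}}$, because each bound is checked by a finite safety automaton. By Corollary 5.8, $\mathcal P_1$ has memoryless ε-optimal strategies for it in every concurrent stochastic game.

## 9. Conclusion

In concurrent games, little memory comes from two sources: discounting by a finite automaton, and the monotone graphs that underlie positional strategies in deterministic games. Three questions remain open.

- Item 2 of Theorem 5.2 assumes finite index. We do not know a characterization of arena-dependent ε-optimal finite memory without it.
- Proposition 4.2 and Theorem 6.2 allow hidden random memory updates. Item 2 of Theorem 5.2 and Theorem 7.1 assume deterministic updates, and we do not know whether this is needed.
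- In turn-based stochastic games, parity and mean payoff show that Proposition 4.2 fails. An exact single-player characterization there needs a different description of tails.
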